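# Efficient Instrumental Variable Estimation of Nonlinear Causal Effect Models without a First Stage

Claude

*Autonomous unpublished manuscript*

## Abstract

When a treatment has a nonlinear effect, an instrumental variable can be used through two stage least squares or through a control function. The first tolerates a wrong model for the treatment but can be very imprecise. The second is precise but needs the right model for the treatment. We determine exactly how much of this precision can be kept when the first stage is additive, with errors independent of the instruments, and is otherwise unrestricted. We show that the outcome errors of two units are exchangeable given their instruments and the sum of their treatments. The sum is therefore an observed, valid instrument for the difference between the units. It remains valid with surrogate or omitted instruments, where no control function need exist. From this symmetry we construct an estimator that never fits a first stage, and we prove that it attains the exact local asymptotic minimax risk. Under normal errors its variance is at most twice the semiparametric bound for control function estimators, and the factor two is sharp. The corresponding factor for two stage least squares is unbounded.

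## 1. Introduction

In an observational study, units that receive different doses of a treatment may also differ in ways that were not recorded. An instrumental variable removes this obstacle by moving the treatment without being otherwise related to the outcome. When the effect of the dose is nonlinear, the two standard ways of using an instrument give different answers.

Imbens & Wooldridge (2007) conjectured that the control function (CF) method trades robustness for precision relative to two stage least squares (2SLS). Guo & Small (2016) explained why. The CF estimator equals 2SLS with extra instruments built from the first stage residual. These instruments can be very informative, but they can be invalid when the first stage or the control function is misspecified. Guo and Small proposed to choose between the two estimators by a pretest. This leaves open how much of the trade-off is unavoidable.

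The control function itself can be left unspecified (Newey, Powell & Vella, 1999). The first stage is harder to remove, because it defines the variable being controlled for. The theory of generated regressors requires it to be estimated at a suitable rate (Mammen, Rothe & Schienle, 2012; Hahn & Ridder, 2013; Escanciano & Pérez-Izquierdo, 2023), as do methods for nonseparable first stages (Imbens & Newey, 2009; Sunada, 2026). In other two step problems, higher order orthogonality weakens such rate conditions but still requires a consistent first step (Mackey, Syrgkanis & Zadik, 2018; Jin, Mackey & Syrgkanis, 2025; Bonhomme et al., 2026; see Escanciano & Terschuur, 2026, on its cost). With more than one unobservable in the first stage, a control variable generally does not exist (Kasy, 2011). Estimators based only on independence of the instrument and the outcome error need no first stage (Poirier, 2017; Saengkyongam et al., 2022), but we will see that they can lose the whole gain of the CF method.

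We show that the first stage can be dispensed with, and we find the exact price. There are three main results.

1. The sum of the treatments of two units is a valid instrument for the difference of their outcomes. This gives a closed form, root-$n$ consistent estimator and exact finite sample tests, for every additive first stage. Under a mild condition it identifies everything that a known control variable would identify.
2. The symmetry behind this instrument contains all the information that can be used uniformly over first stages. An estimator based on it is locally asymptotically minimax, with the exact constant, for general error distributions.
3. Under normal errors this constant is at most twice the semiparametric bound for the CF model. It is typically strictly larger than that bound, so with a continuous instrument the usual bound cannot be attained uniformly.

Several ingredients have precedents. Pairwise differences have been used with matching on an estimated control variable (Ahn & Powell, 1993). Altonji & Matzkin (2005) use a different exchangeability condition in panel data, and Bonhomme (2012) removes unknown mixing distributions from likelihood models. The simplest of our additional moments is essentially the covariance restriction of Lewbel (2012). We weight moments as in Carrasco & Florens (2000), and one step of the lower bound randomizes a nuisance function as in Ritov & Bickel (1990) and Robins & Ritov (1997). To our knowledge the pair-sum instrument and the minimax bound are new.

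Section 2 gives the model and the closed form estimator. Section 3 establishes validity and relevance of the new instrument. Section 4 contains the efficient estimator and the lower bound. Section 5 compares the methods, and sections 6 and 7 discuss limitations and conclude. The longer proofs are in the appendices.

## 2. Set up of model and description of methods

### 2.1 Set up of model

We observe $n$ independent copies of an outcome $Y$, a scalar treatment $X$, and a vector $Z\in\mathbb R^d$ of instruments and covariates. The model is

$$Y=\beta^TG(X,Z)+U,\qquad X=M+V. \tag{1}$$

Here $G$ is a known $\mathbb R^p$-valued function, for example the covariates together with $X$ and $X^2$. It is measurable, continuous in $x$, and bounded by $C(1+|x|+|z|)^\kappa$ for some $\kappa\ge1$. The intercept is absorbed in $U$. The variables $M$ and $V$ are the exogenous and the confounded parts of the treatment. Neither is observed.

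**Assumption 1 (Exogeneity)** $(U,V)$ is independent of $(M,Z)$.

This assumption is maintained throughout. A *design* $\theta$ consists of $\beta$, the law of $(U,V)$ and the law of $(M,Z)$. We call a design *standard* if $M=m(Z)$ for a measurable function $m$. The model of Guo & Small (2016) is standard, with $m$ linear in known functions.

**Remark 1** Nonstandard designs arise when an instrument is omitted, when $Z$ is a surrogate for the causal instrument (Hernán & Robins, 2006), and when responses to the instrument vary independently of the confounders. For example, let $Z$ be binary, with $M=0$ if $Z=0$ and $M\sim N(1,1)$ if $Z=1$. Let $(U,V)$ be standard bivariate normal with correlation $\rho\ne0$. Given $(X,Z)$, the law of $U$ is $N(\rho X,1-\rho^2)$ if $Z=0$ and $N(\rho(X-1)/2,1-\rho^2/2)$ if $Z=1$. This law determines $(X,Z)$, so no coarser variable is a control. Nor can 2SLS estimate a quadratic effect here, since $Z$ is binary. The methods below can.

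### 2.2 Description of the pairwise method

Write $G_i=G(X_i,Z_i)$ and $U_i(\gamma)=Y_i-\gamma^TG_i$. Let $\operatorname{avg}$ denote the average over ordered pairs $i\ne j$.

---

**Algorithm 1** Pairwise estimator

**Input:** The data, and a bounded function $a(s,z,z')$ with values in a Euclidean or separable Hilbert space.

**Output:** The estimator $\tilde\beta$.

1. For each pair, form the instrument $a_{ij}=a(X_i+X_j,Z_i,Z_j)$.
2. Solve the linear least squares problem
$$\tilde\beta=\arg\min_\gamma\big\|\operatorname{avg}\,a_{ij}\{U_i(\gamma)-U_j(\gamma)\}\big\|^2 .$$

---

Let $\operatorname{cas}x=\cos x+\sin x$. Our default $a(s,z,z')$ is the function $\omega\mapsto\operatorname{cas}\{\omega^T(s,z,z')\}$, viewed as an element of $L^2$ of the standard normal law on $\mathbb R^{1+2d}$.

## 3. The sum of two treatments as an instrumental variable

### 3.1 Validity

For two independent units, put $S=X_1+X_2$ and

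$$\Omega=(U_1,U_2,S,Z_1,Z_2),\qquad \Omega^\dagger=(U_2,U_1,S,Z_1,Z_2).$$

The errors are exchanged while the instruments stay in place.

**Theorem 1** *$\Omega$ and $\Omega^\dagger$ have the same law. In particular, if $E|U|<\infty$,*

$$E(U_1-U_2\mid X_1+X_2,Z_1,Z_2)=0. \tag{2}$$

**Proof** Exchange $(U_1,V_1)$ with $(U_2,V_2)$, keeping $(M_1,Z_1)$ and $(M_2,Z_2)$ fixed. By Assumption 1 the joint law is unchanged. The value of $S=M_1+M_2+V_1+V_2$ is also unchanged. ∎

**Remark 2** Split the sample into disjoint pairs. Given the instruments $a_{ij}$ and the values $|U_i-U_j|$ of these pairs, the signs of the nonzero differences are independent and uniform. Comparing $\|\sum a_{ij}\{U_i(\gamma)-U_j(\gamma)\}\|$ with its distribution under sign changes is therefore an exact test of $\beta=\gamma$. Like the tests of Imbens & Rosenbaum (2005), it is valid for every sample size and every instrument strength.

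### 3.2 Relevance

Suppose that $E|G|<\infty$.

**Assumption 2 (Relevance)** There is no $c\ne0$ with $E\{c^T(G_1-G_2)\mid S,Z_1,Z_2\}=0$ almost surely.

Let $D=E\{a_{12}(G_1-G_2)^T\}$. By uniqueness of Fourier transforms, Assumption 2 holds exactly when $D$ is injective for the default $a$.

**Theorem 2** *Consider any class of designs on which $EU^2+E|G|^2$ is bounded and the smallest singular value of $D$ is bounded away from zero. There is a constant $C$ such that, throughout the class and for all $x>0$ and $n\geq 2$,*

$$P(\sqrt n\,|\tilde\beta-\beta|>x)\le C(x^{-2}+n^{-1}).$$

*At each design in the class, $\sqrt n(\tilde\beta-\beta)$ is asymptotically normal with mean zero.*

**Proof** In appendix A. ∎

No smoothness of the first stage enters this bound. The next theorem shows that Assumption 2 is weak.

**Theorem 3**

*(a) Let the design be standard, and let $Ee^{itV}\ne0$ for a dense set of $t$. Then Assumption 2 fails if and only if $c^TG(X,Z)$ is almost surely a function of $V$ for some $c\ne0$. In that case $\beta$ is not identified even if $m$ is known.*

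*(b) In any design, let $G=(X,\dots,X^k)$, and let $X$ have a density and a finite moment generating function near zero. Let $p_1,p_2,\dots$ be the densities of $X$ given events $Z\in E_1,Z\in E_2,\dots$ of positive probability. Each of the following implies Assumption 2:*

- *(i) $p_1,\dots,p_{k+1}$ are linearly independent;*
- *(ii) $k=2$ and $p_1\neq p_2$;*
- *(iii) $p_1,p_2$ are positive on $\mathbb R$, and $p_2/p_1$ is monotone and not constant.*

**Proof** In appendix A. ∎

The condition in (a) is the identification condition of Newey, Powell & Vella (1999). Parts (ii) and (iii) allow a binary instrument, whereas 2SLS needs at least $k+1$ instrument values.

## 4. An efficient estimator

### 4.1 Description of the estimator

Algorithm 1 uses only the mean restriction (2). We now use all of Theorem 1. Let $\mathcal H$ be real $L^2$ of the standard normal law on $\mathbb R^{3+2d}$. Form $\Omega_{ij}(\gamma)$ and $\Omega_{ij}^\dagger(\gamma)$ from units $i,j$ and the residuals $U_i(\gamma),U_j(\gamma)$. Define $K_{ij}(\gamma)\in\mathcal H$ by

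$$K_{ij}(\gamma)(\omega)=\operatorname{cas}\{\omega^T\Omega_{ij}(\gamma)\}-\operatorname{cas}\{\omega^T\Omega^\dagger_{ij}(\gamma)\},$$

and let $\bar K(\gamma)=\operatorname{avg}K_{ij}(\gamma)$. A superscript star denotes an adjoint.

---

**Algorithm 2** Efficient pairwise estimator

**Input:** The data.

**Output:** The estimator $\hat\beta$ and the information estimate $\hat I$.

1. Compute $\tilde\beta$ by Algorithm 1 with the default instrument.
2. Compute $\hat\Gamma=-\partial_\gamma\bar K(\tilde\beta)$ and
$$\hat r_i=\frac1{n-1}\sum_{j\ne i}\{K_{ij}(\tilde\beta)+K_{ji}(\tilde\beta)\},\qquad \hat\Sigma=\frac1n\sum_i\hat r_i\otimes\hat r_i .$$
3. With $\alpha=n^{-1/8}$, set
$$\hat I=\hat\Gamma^*(\hat\Sigma+\alpha)^{-1}\hat\Gamma,\qquad \hat\beta=\tilde\beta+\hat I^{-1}\hat\Gamma^*(\hat\Sigma+\alpha)^{-1}\bar K(\tilde\beta).$$
If $\hat I$ is singular, set $\hat\beta=\tilde\beta$.

---

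### 4.2 The exact minimax risk

We study the risk near a design $\theta$ satisfying the following conditions. They are not imposed on its neighbors.

**Assumption 3 (Regularity)**

- (i) $U,V,M,Z$ have moments of all orders.
- (ii) $(U,V)$ has a density $f$ that is absolutely continuous in $u$, and the score $\psi=-\partial_u\log f(U,V)$ has $E\psi^4<\infty$.
- (iii) There is no real $t$ for which $E(e^{itX}\mid U,Z)=0$ almost surely.

We have $E(e^{itX}\mid U,Z)=E(e^{itV}\mid U)E(e^{itM}\mid Z)$. So (iii) holds in a standard design whenever the characteristic function of $V$ has no zeros.

Let $\mathcal R$ be the closed linear span in $L^2$ of the real and imaginary parts of all variables

$$e^{itX}\zeta(U)b(Z)\quad\text{with}\quad E\{\zeta(U)e^{itV}\}=0,\quad E\{b(Z)e^{itM}\}=0. \tag{3}$$

Here $t$ is real, and $\zeta,b$ are complex and square integrable. Let $\ell_*$ be the componentwise orthogonal projection of $\psi G(X,Z)$ on $\mathcal R$, and put

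$$I_*=E(\ell_*\ell_*^T).$$

Fix any $q\ge2\kappa$. The neighborhood $\mathcal N_\delta$ consists of the designs $\theta'$ with $|\beta'-\beta|\le\delta$ that can be coupled with $\theta$ so that $Z'=Z$ and

$$\|U'-U\|_q\le\delta,\qquad\|V'-V\|_q\le\delta,\qquad\|M'-M\|_q\le\delta .$$

Fix $c\neq0$. The truncated risk of an estimator $T_n$ of $c^T\beta$ over a class $\mathcal N$ is

$$R_{n,B}(T_n,\mathcal N)=\sup_{\theta'\in\mathcal N}E_{\theta'}\min\{n(T_n-c^T\beta')^2,B\}.$$

**Theorem 4** *Under Assumptions 1–3, $I_*$ is nonsingular, $\hat I\to I_*$ in probability, and $\sqrt n(\hat\beta-\beta)\Rightarrow N(0,I_*^{-1})$. Moreover,*

$$\lim_{\delta\downarrow0}\ \sup_B\ \limsup_{n\to\infty}R_{n,B}(c^T\hat\beta,\mathcal N_\delta)\le c^TI_*^{-1}c .$$

**Theorem 5** *Under Assumptions 1–3, for every $\delta>0$ and every sequence of estimators $T_n$,*

$$\sup_B\ \liminf_{n\to\infty}R_{n,B}(T_n,\mathcal N_\delta)\ge c^TI_*^{-1}c .$$

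*If $\theta$ is standard and the law of $Z$ has no atoms, the same bound holds over the standard designs in $\mathcal N_\delta$.*

**Proof** In appendix B. ∎

Thus $c^TI_*^{-1}c$ is the exact local asymptotic minimax risk. With a continuous instrument this is so in the ordinary control function model $X=m(Z)+V$. Knowing $m$ to within any fixed error does not allow an improvement on this value. Once $m$ is unrestricted, protection against omitted and surrogate instruments costs nothing further.

## 5. Comparison with two stage least squares and control function

### 5.1 Normal errors

Consider a standard design in which $(U,V)$ is bivariate normal, with $\operatorname{Var}U=\sigma^2$ and correlation $\rho\in(-1,1)$. Let $\bar V$ be $V$ standardized, let $H_j$ be the orthonormal Hermite polynomials, and put

$$\mu_j(Z)=E\{G(X,Z)H_j(\bar V)\mid Z\},\qquad C_j=\operatorname{Var}\mu_j(Z).$$

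We compare $I_*$ with three other information matrices.

- $I_{\rm IV}=\sigma^{-2}\operatorname{Var}E(G\mid Z)$ is the information of 2SLS with optimal instruments (Chamberlain, 1987).
- $I_{\rm ind}$ is the information in the moments expressing independence of $U$ and $Z$. It is defined like $I_*$, using only $t=0$ in (3).
- $I_{\rm CF}$ is the usual semiparametric information in the standard model with $m$ and $f$ unknown. No regular estimator in that model has asymptotic variance below $I_{\rm CF}^{-1}$.

**Theorem 6** *Under Assumptions 1–3, each of the four matrices equals $\sigma^{-2}(C_0+\sum_{j\ge1}w_jC_j)$, with the weights in Table 1. Consequently*

$$I_{\rm CF}^{-1}\preceq I_*^{-1}\preceq 2I_{\rm CF}^{-1}.$$

*The constant 2 cannot be lowered. We have $I_*=I_{\rm CF}$ if and only if $\rho=0$ or $C_j=0$ for all $j\ge1$.*

**Proof** In appendix B. ∎

| Information | Weight $w_j$ | Variance in the example |
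|---|---|---|
| $I_{\rm IV}$ | $0$ | 13.1 |
| $I_{\rm ind}$ | $(j+1)\rho^{2j}$ | 2.55 |
| $I_*$ | $\{1-(j+1)\rho^2(1-\rho^2)^j\}/(1-\rho^2)$ | 1.66 |
| $I_{\rm CF}$ | $1/(1-\rho^2)$ | 1.09 |

Table 1: Weights in Theorem 6, and $n$ times the asymptotic variance of the quadratic coefficient in the example below. The numbers are calculated from the theorem, not simulated.

The example is the first simulation design of Guo & Small (2016). It has independent standard normal $z_1,z_2$, unit error variances, $\rho=1/2$, $G=(z_1,X,X^2)$ and $m=1+z_1/8+z_2/3+z_2^2/8$. The information for the quadratic coefficient is $0.0762+0.6319\,w_1$. Here $0.0762$ is the residual variance of $m^2$ on $(1,z_1,m)$, and $0.6319=4\operatorname{Var}m$. Usual 2SLS with instruments $(z_1,z_2,z_2^2)$ has variance $51.9$, about 31 times that of $\hat\beta$.

Independence of $U$ and $Z$ recovers much of the gain in this example. Its weights vanish as $\rho\to0$, however, while those of $I_*$ never fall below half of the CF weights.

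### 5.2 Weak instruments

The gain over 2SLS is unbounded, and this does not depend on normality.

**Theorem 7** *Let $G=(X,\dots,X^k)$ and $M=\pi m_0(Z)$, with $m_0(Z)$ not constant. Suppose that Assumption 3 holds and that $Ee^{itV}$ has no zeros. Then $I_*^{-1}=O(\pi^{-2})$ as $\pi\to0$. Every 2SLS estimator of the coefficient of $X^k$ has asymptotic variance at least $\pi^{-2k}\operatorname{Var}(U)/\operatorname{Var}(m_0^k)$.*

**Proof** In appendix B. ∎

## 6. Discussion

Restriction (2) needs less than Assumption 1. It suffices that $V$ is independent of $(M,Z)$ and that $E(U\mid V,M,Z)=E(U\mid V)$, since Theorem 1 can then be applied to $E(U\mid V)$. Algorithm 1 therefore allows heteroskedastic outcomes, and random effect coefficients that are independent of the other variables. For a count outcome with $E(Y\mid V,M,Z)=e^{\beta^TG}\lambda(V)$, (2) holds with $U=Ye^{-\beta^TG}$. We have no analogue for logistic outcomes.

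The pairwise method is not as robust as 2SLS in every respect. If the instrument changes the scale of the confounded part $V$, then (2) can fail while 2SLS remains valid.

The factor two refers to CF estimators that leave the first stage and the control function nonparametric. A correct parametric model for either can give more precision. In particular, a linear control function lets the curvature be estimated from variation in $V^2$, which is not produced by the instrument.

Finally, the regularization in Algorithm 2 was chosen for the proof. We have not studied its finite sample behavior.

## 7. Conclusion

In an additive first stage with independent errors, the sum of two treatments supplies extra instruments that are observed and need no model for the treatment. Used efficiently, they attain the exact minimax risk when the first stage is unrestricted. Under normal errors, giving up the first stage costs at most a doubling of the sample size relative to the semiparametric CF bound.

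## Appendix A. Consistency and identification

We use Hoeffding's decomposition for a square integrable kernel with values in a Hilbert space. Its pair average has variance $O(n^{-1})$. The centered average differs from its projection on sums of functions of single observations by a term of mean square $O(n^{-2})$. The constants depend only on the second moment of the kernel.

**Proof [Proof of Theorem 2]** Let $\hat D=\operatorname{avg}a_{ij}(G_i-G_j)^T$ and $\hat e=\operatorname{avg}a_{ij}(U_i-U_j)$. By (2), $E\hat e=0$. Hence $E\|\hat e\|^2$ and $E\|\hat D-D\|^2$ are $O(n^{-1})$ uniformly.

Let $d_0>0$ bound the singular values of $D$ from below. When $\|\hat D-D\|\le d_0/2$,

$$\tilde\beta-\beta=(\hat D^*\hat D)^{-1}\hat D^*\hat e,\qquad|\tilde\beta-\beta|\le2\|\hat e\|/d_0 .$$

Chebyshev's inequality gives the bound. Normality follows from the central limit theorem for the U-statistic $(D^*D)^{-1}D^*\hat e$. ∎

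**Proof [Proof of Theorem 3]** Write $h=c^TG$ with $c\ne0$.

(a) Suppose $h=\lambda(V)$. Theorem 1 applied to $\lambda(V)$ shows that Assumption 2 fails. Replacing $(\beta,U)$ by $(\beta+c,U-\lambda(V))$ changes neither the data nor $m$.

Conversely, suppose $E(h_1-h_2\mid S,Z_1,Z_2)=0$. The sum $V_1+V_2$ is a function of $(S,Z_1,Z_2)$. Multiplying by $e^{it(V_1+V_2)}b(Z_1)$, with $b$ bounded, and taking expectations gives

$$Ee^{itV}\cdot E\big[\{h-E(h\mid V)\}e^{itV}b(Z)\big]=0 .$$

The second factor vanishes on a dense set, and so for all $t$. Since $h$ is a function of $(V,Z)$, it follows that $h=E(h\mid V)$.

(b) If Assumption 2 fails at $c$, the nonconstant polynomial $h$ satisfies

$$(hp_j)*p_1=p_j*(hp_1)\quad\text{almost everywhere, for all }j. \tag{4}$$

Let $\varphi_j$ be the characteristic function of $p_j$. Near zero $\varphi_1\ne0$, and (4) says that every $\varphi_j$ solves

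$$h(-i\partial_t)\varphi=\frac{h(-i\partial_t)\varphi_1}{\varphi_1}\,\varphi .$$

This is a linear differential equation of order $\deg h$ with constant leading coefficient. Any $\deg h+1$ of the $\varphi_j$ are thus linearly dependent near zero, and by analyticity on all of $\mathbb R$. This contradicts (i).

For (ii), $h(X_1)-h(X_2)=(c_1+c_2S)(X_1-X_2)$, and the first factor is almost surely nonzero. So (4) also holds for $h(x)=x$. The preceding argument then gives $p_1=p_2$.

For (iii), (4) says that for almost every $s$,

$$\int_0^\infty\{h(s+y)-h(s-y)\}\{p_2(s+y)p_1(s-y)-p_2(s-y)p_1(s+y)\}\,dy=0 .$$

The first factor is $2\sum_{j\text{ odd}}h^{(j)}(s)y^j/j!$. For large $s$ it has one strict sign for all $y>0$. The second factor has one sign and is nonzero for large $y$. This is a contradiction. ∎

## Appendix B. Proof of the efficiency theorems

Write $O=(U,X,Z)$. Let $r(O_1)=E\{K_{12}(\beta)+K_{21}(\beta)\mid O_1\}\in\mathcal H$, and let $r_\omega$ be its value at $\omega$. By Theorem 1, $Er=0$.

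**Lemma 8** *Under Assumptions 1 and 3(iii), $\mathcal R$ is the closed span of the $r_\omega$. If $\xi(O)\in L^2$ is orthogonal to $\mathcal R$, then for every $J$ with $J(\Omega)\in L^2$,*

$$E\big[\{\xi(O_1)+\xi(O_2)\}\{J(\Omega)-J(\Omega^\dagger)\}\big]=0. \tag{5}$$

**Proof** Put $\varphi(s,t)=Ee^{isU+itV}$ and $\chi(\nu,t)=Ee^{i\nu^TZ+itM}$. Replace $\operatorname{cas}x$ by $e^{ix}$ in the definition of $r_\omega$, with $\omega=(s,s',t,\nu,\nu')$. By Assumption 1 the result is

$$e^{itX}\{e^{isU}\varphi(s',t)-e^{is'U}\varphi(s,t)\}\{e^{i\nu^TZ}\chi(\nu',t)-e^{i\nu'^TZ}\chi(\nu,t)\}. \tag{6}$$

Its real and imaginary parts span the same space as $r_\omega$ and $r_{-\omega}$. It has the form (3).

Conversely, fix $t$. By Assumption 3(iii) there are $s',\nu'$ with $\varphi(s',t)\ne0$ and $\chi(\nu',t)\ne0$. The map

$$\zeta\mapsto\zeta-e^{is'U}E(\zeta e^{itV})/\varphi(s',t)$$

is a bounded projection of $L^2(U)$ onto $\{\zeta:E(\zeta e^{itV})=0\}$. Exponentials span a dense subspace of $L^2(U)$. So, as $s$ varies, the first braces in (6) span a dense subspace of this hyperplane. The same holds for the second braces. As $U$ and $Z$ are independent, every variable (3) is a limit of combinations of variables (6).

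For $J=\operatorname{cas}(\omega^T\cdot)$, the left side of (5) is $E(\xi r_\omega)=0$. Uniqueness of Fourier transforms of finite signed measures gives (5) for bounded $J$. Truncation gives the general case, because $J(\Omega^\dagger)\in L^2$ by Theorem 1. ∎

**Proof [Proof of Theorem 4]**

*Step 1: nonsingularity.* Suppose $c^T\ell_*=0$. Then $\xi=E(\psi c^TG\mid O)$ is orthogonal to $\mathcal R$. Apply (5) to $J=U_1a(S,Z_1,Z_2)$, with $a$ any bounded scalar function. Integration by parts gives $E(\psi\mid V)=0$ and $E(\psi U\mid V)=1$. Hence (5) becomes $E\{a\,c^T(G_1-G_2)\}=0$, and Assumption 2 gives $c=0$.

*Step 2: population quantities.* For any design in $\mathcal N_\delta$ define

$$\Gamma=-E\,\partial_\gamma K_{12}(\beta),\qquad\Sigma=E(r\otimes r),\qquad I_\alpha=\Gamma^*(\Sigma+\alpha)^{-1}\Gamma,$$

using that design's own coefficient. At $\theta$, define $T:\mathcal H\to L^2$ by $Tv=\langle v,r\rangle$. The closure of its range is $\mathcal R$, by Lemma 8 and continuity of $r_\omega$ in $\omega$. We have $\Sigma=T^*T$. Integration by parts in $U_1$ and $U_2$ gives

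$$\Gamma c=E\{K_{12}(\beta)(\psi_1c^TG_1+\psi_2c^TG_2)\}=T^*(\psi c^TG).$$

By the spectral theorem, $T(T^*T+\alpha)^{-1}T^*$ converges strongly to the projection on $\mathcal R$. Therefore, at $\theta$ and as $\alpha\downarrow0$,

$$I_\alpha\uparrow I_*,\qquad\Gamma^*(\Sigma+\alpha)^{-1}r\to\ell_*\ \text{ in }L^2. \tag{7}$$

In particular $\Gamma$ is injective.

As Hilbert space valued functions of $\Omega$, the default instrument, the kernel $K$ and its derivatives in $U_1,U_2$ are bounded and continuous. Under the couplings that define $\mathcal N_\delta$, $G(X',Z)$ is bounded in $L^2$ and converges to $G(X,Z)$ in probability as $\delta\to0$. So $D$, $\Gamma$ and $\Sigma$ converge in norm to their values at $\theta$, uniformly on $\mathcal N_\delta$. For small $\delta$, Theorem 2 therefore applies to $\mathcal N_\delta$. Also, for $\alpha\le1$, $I_\alpha\succeq I_1$ is uniformly positive definite there.

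*Step 3: expansion.* Fix such a $\delta$ and any sequence $\theta_n\in\mathcal N_\delta$. In this step all population quantities refer to $\theta_n$. The kernel is bounded, and its $l$th derivative in $\gamma$ has norm at most $C(|G_i|+|G_j|)^l$ for $l=1,2$. Theorem 2 and Hoeffding's decomposition give $\|\hat\Gamma-\Gamma\|=O_p(n^{-1/2})$ and

$$\bar K(\tilde\beta)+\hat\Gamma(\tilde\beta-\beta)=\bar K(\beta)+O_p(n^{-1})=\frac1n\sum_ir(O_i)+O_p(n^{-1}).$$

With $\beta$ in place of $\tilde\beta$, $\hat r_i$ is, given $O_i$, an average of bounded independent terms with mean $r(O_i)$. Together with the derivative bound, this gives $n^{-1}\sum\|\hat r_i-r(O_i)\|^2=O_p(n^{-1})$. Hence $\|\hat\Sigma-\Sigma\|=O_p(n^{-1/2})$.

By the resolvent identity, both $\hat\Gamma^*(\hat\Sigma+\alpha)^{-1}-\Gamma^*(\Sigma+\alpha)^{-1}$ and $\hat I-I_\alpha$ are $O_p(\alpha^{-2}n^{-1/2})=O_p(n^{-1/4})$. Let $\Lambda=I_\alpha^{-1}\Gamma^*(\Sigma+\alpha)^{-1}$, and let $\hat\Lambda$ be its sample version. Then $\|\Lambda\|=O(n^{1/8})$ and $\|\hat\Lambda-\Lambda\|=O_p(n^{-1/8})$. Since $\hat\Lambda\hat\Gamma$ is the identity,

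$$\sqrt n(\hat\beta-\beta)=n^{-1/2}\sum_i\Lambda r(O_i)+o_p(1). \tag{8}$$

*Step 4: conclusion.* For $\theta_n=\theta$, (7) and (8) give the limit law, and $\hat I\to I_*$ follows from Step 3. In general, $\Sigma\preceq\Sigma+\alpha$ implies

$$\operatorname{Var}(\Lambda r)\preceq I_\alpha^{-1}\preceq I_{\alpha_0}^{-1}$$

for each fixed $\alpha_0\in(0,1]$ and all large $n$. The truncated loss is bounded and Lipschitz, so (8) gives

$$\limsup_nR_{n,B}(c^T\hat\beta,\mathcal N_\delta)\le\sup_{\theta'\in\mathcal N_\delta}c^TI_{\alpha_0}(\theta')^{-1}c .$$

Let $\delta\downarrow0$, and then $\alpha_0\downarrow0$. ∎

For the lower bound we add a little heavy tailed noise to both parts of the treatment. At the resulting design the efficient score can be shown to lie in the space (3).

Let $g(y)\propto(1+y^2)^{-L}$ be a probability density, with $L\ge2$ large enough that moments of order $\max(q,4\kappa)$ exist. It is a scale mixture of normal densities, so its characteristic function $\varphi_g$ is positive. Let $N,N'$ have density $g$, independently of each other and of everything else. The design $\theta_\epsilon$ keeps $\beta,U,Z$ and has

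$$V_\epsilon=V+\epsilon N,\qquad M_\epsilon=M+\epsilon N'.$$

Write $X_\epsilon$, $O_\epsilon$ and $\mathcal R_\epsilon$ for the corresponding objects. Assumptions 1 and 3(iii) hold at $\theta_\epsilon$, so Lemma 8 applies there.

We use the weighted Wiener Tauberian theorem (Beurling, 1938; see Reiter & Stegeman, 2000). It states that a closed translation invariant subspace of $L^1(\mathbb R,(1+|x|)^Ldx)$ is the whole space if the Fourier transforms of its members have no common real zero.

**Lemma 9** *If $\eta(O_\epsilon)\in L^2$ satisfies $E(\eta\mid U,V_\epsilon)=0$ and $E(\eta\mid M_\epsilon,Z)=0$, then $\eta\in\mathcal R_\epsilon$.*

**Proof** We work at $\theta_\epsilon$ and drop the subscript. Constants may depend on $\epsilon$. The density $g_\epsilon$ of $\epsilon N$ satisfies

$$g_\epsilon(x-y)\le C(1+|y|)^{2L}g_\epsilon(x),\qquad g_\epsilon*g_\epsilon\le Cg_\epsilon .$$

The second bound holds because one of $|y|$ and $|x-y|$ is at least $|x|/2$. These bounds and Assumption 3(i) show that the marginal density $p_X$ of the perturbed treatment is at most $Cg_\epsilon$. Its conditional density $p(x\mid u,z)$ given $(U,Z)$ is a mixture of translates of $g_\epsilon$. Hence

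$$p(x-y\mid u,z)\le C(1+|y|)^{2L}p(x\mid u,z),\qquad p(\cdot\mid u,z)*p_X\le Cp(\cdot\mid u,z). \tag{9}$$

Take $\xi(O)\in L^2$ orthogonal to $\mathcal R$, and define

$$F(y)=E\{\xi(O)\,\eta(U,X+y,Z)\}.$$

By (9), translation by $y$ has norm at most $C(1+|y|)^L$ on $L^2$, so $|F(y)|\le C(1+|y|)^L$. Approximating $\eta$ by continuous functions of compact support shows that $F$ is continuous. It suffices to prove that $F(0)=0$.

The conditional densities of $M$ given $Z$, and of $V$ given $U$, are positive everywhere. The hypotheses on $\eta$ therefore say that

$$E\,\eta(U,m+V,z)=0,\qquad E\,\eta(u,M+v,Z)=0 \tag{10}$$

for $(\mathrm{Leb}\otimes P_Z)$-almost every $(m,z)$ and $(P_U\otimes\mathrm{Leb})$-almost every $(u,v)$.

For bounded real $\zeta,b$ and fixed $y$, apply (5) to

$$J(\Omega)=\eta(U_1,S+y,Z_1)\zeta(U_2)b(Z_2),\qquad J(\Omega^\dagger)=\eta(U_2,S+y,Z_1)\zeta(U_1)b(Z_2).$$

These are square integrable by (9) and Theorem 1. Three of the four terms in (5) vanish by (10):

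- $E\{\xi(O_2)J(\Omega)\}=0$, on integrating first over $(U_1,V_1)$.
- $E\{\xi(O_1)J(\Omega^\dagger)\}=0$, on integrating first over $(U_2,V_2)$.
- $E\{\xi(O_2)J(\Omega^\dagger)\}=0$, on integrating first over $(M_1,Z_1)$.

In each case the argument held fixed is absolutely continuous with respect to the relevant product measure, so the exceptional sets in (10) do not matter. The remaining term gives

$$E\{F(y+X)\zeta(U)b(Z)\}=0\quad\text{for all }y .$$

Consider the functions $w\in L^1((1+|x|)^Ldx)$ with $\int F(y+x)w(x)\,dx=0$ for all $y$. They form a closed translation invariant subspace. It contains every $w(x)=E\{\zeta(U)b(Z)\mid X=x\}p_X(x)$, because $p_X\le Cg_\epsilon$ and $L\ge2$. The transforms of these functions are $E\{e^{itX}\zeta(U)b(Z)\}$. By Assumption 3(iii) they have no common zero. The subspace is therefore the whole space, and $F\equiv0$. ∎

**Lemma 10** *Suppose that $\theta$ is standard and that the law of $Z$ has no atoms. For all $n,B,T_n$, the risk over the standard designs in $\mathcal N_\delta$ is at least $R_{n,B}(T_n,\mathcal N_{\delta/2})$.*

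**Proof** Take $\theta'\in\mathcal N_{\delta/2}$, and let $Q(\cdot\mid z)$ be the conditional quantile function of $M'$. Partition $\mathbb R^d$ into $l$ cells of equal probability. Draw independent uniform variables $W_1,\dots,W_l$, and set $m_W(z)=Q(W_j\mid z)$ on cell $j$. Together with $\beta'$ and the law of $(U',V')$, this defines a random standard design.

Given instrument values that lie in distinct cells, the sample from this random design has the same conditional law as a sample from $\theta'$. The two unconditional laws are thus within $n^2/l$ in total variation.

Next, $\|m_W-m\|_q^q$ is a sum of independent contributions from the cells. Its mean is $E|M'-m(Z)|^q\le(\delta/2)^q$. If the integrand is truncated at a level $A$, the sum has variance at most $A^2/l$. The mean of the discarded part does not depend on $l$ and tends to zero as $A\to\infty$. So the random design lies in $\mathcal N_\delta$ with probability tending to one as $l\to\infty$. The loss is bounded, so averaging the risk over $W$ and letting $l\to\infty$ proves the claim. ∎

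**Proof [Proof of Theorem 5]** By Lemma 10 it suffices to prove the first statement. Put $e=I_*^{-1}c$ and $v_*=c^TI_*^{-1}c$, so that $c^Te=e^TI_*e=v_*$. Take $\epsilon$ small enough that $\theta_\epsilon\in\mathcal N_{\delta/2}$.

*Step 1: submodels.* Let $a_1(U,V_\epsilon)$ and $a_2(M_\epsilon,Z)$ be bounded, with $Ea_1=0$ and $E(a_2\mid Z)=0$. Consider the path with coefficient $\beta+\tau e$, in which the laws of $(U,V_\epsilon)$ and $(M_\epsilon,Z)$ are multiplied by $1+\tau a_1$ and $1+\tau a_2$.

The path preserves Assumption 1 and the law of $Z$. Maximal couplings, taken conditionally on $Z$ for $M_\epsilon$, change the variables with probability $O(|\tau|)$. The density ratios are bounded, so the change tends to zero in $L^q$. The path therefore lies in $\mathcal N_\delta$ for small $|\tau|$.

The density of $(U,V_\epsilon)$ has score $\psi_\epsilon=E(\psi\mid U,V_\epsilon)$ in $u$. For the complete data $(Y,V_\epsilon,M_\epsilon,Z)$, the path combines bounded tilts with a conditional location shift of $Y$. The shift has finite Fisher information, because $\psi_\epsilon$ and $G(X_\epsilon,Z)$ are in $L^4$. So the path is differentiable in quadratic mean, with score $\psi_\epsilon e^TG(X_\epsilon,Z)+a_1+a_2$.

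Passing to a function of the data preserves differentiability in quadratic mean and replaces the score by its conditional expectation (Le Cam & Yang, 1988). The score of the observed data is thus

$$\ell_\epsilon+E(a_1+a_2\mid O_\epsilon),\qquad\ell_\epsilon=E\{\psi\,e^TG(X_\epsilon,Z)\mid O_\epsilon\}.$$

*Step 2: the efficient score.* Let $\mathcal T$ be the closure of the set of variables $E(a_1+a_2\mid O_\epsilon)$. Let $\eta$ be the residual of $\ell_\epsilon$ after projection on $\mathcal T$. Both $\ell_\epsilon$ and all members of $\mathcal T$ have conditional mean zero given $Z$, so $E(\eta\mid Z)=0$. With orthogonality to $\mathcal T$, this gives $E(\eta\mid U,V_\epsilon)=0$ and $E(\eta\mid M_\epsilon,Z)=0$. By Lemma 9, $\eta\in\mathcal R_\epsilon$.

*Step 3: removing the noise.* Since $\varphi_g>0$, the constraints on $\zeta$ and $b$ in (3) are the same at $\theta_\epsilon$ as at $\theta$. Also

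$$E\{e^{itX_\epsilon}\zeta(U)b(Z)\mid U,V,M,Z\}=\varphi_g(\epsilon t)^2e^{itX}\zeta(U)b(Z).$$

Hence $\bar\eta=E(\eta\mid U,V,M,Z)$ lies in $\mathcal R$. Let $\Delta_\epsilon=\|\psi\,e^T\{G(X_\epsilon,Z)-G(X,Z)\}\|_2$, which tends to zero by dominated convergence. Then

$$\|\eta\|_2^2=E\{\eta\,\psi\,e^TG(X_\epsilon,Z)\}\le E(\bar\eta\,e^T\ell_*)+\Delta_\epsilon\|\eta\|_2\le(\sqrt{v_*}+\Delta_\epsilon)\|\eta\|_2 .$$

We can therefore choose $a_1,a_2$ so that the Fisher information $\mathcal I$ of the path is at most $(\sqrt{v_*}+\Delta_\epsilon+\epsilon)^2$. We may take $\mathcal I>0$, if necessary by adding to $a_1$ a small bounded centered function of $U$.

*Step 4: conclusion.* We apply the local asymptotic minimax theorem (van der Vaart, 1998, Theorem 8.11). For a differentiable path with information $\mathcal I>0$ and a target with derivative $v_*$, it bounds the limiting maximal risk over $\tau=O(n^{-1/2})$, under any bowl shaped loss, from below by the expected loss of $N(0,v_*^2/\mathcal I)$. Taking the loss $\min(x^2,B)$ and letting $B\to\infty$ gives

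$$\sup_B\liminf_nR_{n,B}(T_n,\mathcal N_\delta)\ge\frac{v_*^2}{(\sqrt{v_*}+\Delta_\epsilon+\epsilon)^2}.$$

Let $\epsilon\downarrow0$. ∎

**Proof [Proof of Theorem 6]** Let $\bar U$ be $U$ standardized, and put

$$\bar\rho=\sqrt{1-\rho^2},\qquad A=(\bar V-\rho\bar U)/\bar\rho,\qquad Q=(\bar U-\rho\bar V)/\bar\rho .$$

The variables $A,U,Z$ are independent, and $V$ is an affine function of $A$ and $U$ with a nonzero coefficient on $A$. In (3), absorb into $\zeta$ and $b$ the factors of $e^{itX}$ that depend on $U$ and $Z$. The variables (3) then become all products $e^{it'A}\zeta(U)b(Z)$ with $E\zeta=Eb=0$. Writing $L_0^2$ for mean zero functions,

$$\mathcal R=L^2(A)\otimes L_0^2(U)\otimes L_0^2(Z).$$

Now $\psi G=(\sigma\bar\rho)^{-1}\sum_{j\ge0}\mu_j(Z)P_j$, where $P_j=QH_j(\bar V)$ is a unit vector in the Gaussian chaos of order $j+1$. Chaoses of different orders are orthogonal. We have $A=\bar\rho\bar V-\rho Q$ and $\bar U=\rho\bar V+\bar\rho Q$, with $Q$ independent of $\bar V$. Gaussian integration by parts in $Q$ gives

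$$E(P_j\mid A)=-\sqrt{j+1}\,\rho\bar\rho^{\,j}H_{j+1}(A),\qquad E(P_j\mid U)=\sqrt{j+1}\,\bar\rho\rho^jH_{j+1}(\bar U).$$

Each of the following projections replaces $\mu_j$ by $\mu_j-E\mu_j$. They act on $P_j$ as follows.

- For $I_*$, $P_j$ becomes $P_j-E(P_j\mid A)$, with squared norm $1-(j+1)\rho^2\bar\rho^{2j}$.
- For $I_{\rm ind}$, $P_j$ becomes $E(P_j\mid U)$, with squared norm $(j+1)\bar\rho^2\rho^{2j}$.
- For $I_{\rm CF}$, we project off the nuisance scores. These are the centered functions of $(U,V)$, the centered functions of $Z$, and the scores $b(Z)A$ for $m$. So $P_0$ becomes $P_0-E(P_0\mid A)$, and the other $P_j$ are unchanged.

In all three cases the squared norm for $j=0$ is $\bar\rho^2$. Also $\mu_0=E(G\mid Z)$. This proves the weights in Table 1, and with them the condition for equality.

For $j\ge1$,

$$\max_{0\le x\le1}(j+1)x(1-x)^j=(1+1/j)^{-j}\le\tfrac12 ,$$

which gives the matrix inequalities. For sharpness take $G=(X,X^2)$, a binary $Z$ and a nonconstant $m$. Then $C_0$ has rank one, $C_j=0$ for $j\geq2$, and only the $(2,2)$ entry of $C_1$ is nonzero. The variance of the quadratic coefficient is proportional to $1/w_1$. The ratio is exactly 2 when $\rho^2=1/2$. ∎

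**Proof [Proof of Theorem 7]** The variables

$$\eta_t=e^{itV}\Big\{U-\frac{E(Ue^{itV})}{Ee^{itV}}\Big\}(m_0-Em_0)$$

have the form (3) and do not depend on $\pi$. For $h=c^TG$, the identities $E(\psi\mid V)=0$ and $E(\psi U\mid V)=1$ give

$$E(\eta_t\,c^T\ell_*)=E\{e^{itV}(m_0-Em_0)h(V+\pi m_0)\}=\pi\operatorname{Var}(m_0)E\{e^{itV}h'(V)\}+O(\pi^2|c|).$$

Since $V$ has a density, the linear map $c\mapsto(E\{e^{itV}h'(V)\})_t$ is injective. It remains injective when $t$ is restricted to a suitable finite set. The Cauchy–Schwarz inequality then bounds $c^TI_*c$ below by a positive multiple of $\pi^2|c|^2$, for small $\pi$.

The asymptotic variance of 2SLS is at least $\operatorname{Var}(U)C_0^{-1}$, where $C_0=\operatorname{Var}E(G\mid Z)$. If $C_0$ is singular, the rank condition for 2SLS fails. Otherwise, note that the map $h\mapsto Eh(\cdot+V)$ preserves degrees and leading coefficients of polynomials. So there is $c$ with $c_k=1$ and $E(c^TG\mid Z)=(\pi m_0)^k+\text{constant}$. By the Cauchy–Schwarz inequality,

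$$(C_0^{-1})_{kk}\ge\frac1{c^TC_0c}=\frac1{\pi^{2k}\operatorname{Var}(m_0^k)} .\qquad∎$$
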